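# A short proof that algebras of scalar-plus-compact diagonal operators are Calkin algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motakis, Puglisi and Tolias proved that $\mathbb RI\oplus\mathcal K_{\rm diag}(X)$ is a Calkin algebra for every Banach space $X$ with a Schauder basis. Their proof uses the Argyros–Haydon spaces as building blocks and then repeats the Argyros–Haydon analysis for a new space. We show that this repetition is unnecessary. The theorem follows by elementary arguments from a twisted sum whose kernel is an unmodified Argyros–Haydon space. The resulting isomorphism is isometric.

## 1. Introduction

All spaces are real, and operators are bounded and linear. The Calkin algebra of a Banach space $Y$ is $\mathcal Cal(Y)=\mathcal L(Y)/\mathcal K(Y)$. If $X$ has a Schauder basis $(e_k)_{k\ge1}$, then $\mathcal K_{\rm diag}(X)$ denotes the compact operators that are diagonal in this basis.

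**Theorem.** *For every Banach space $X$ with a Schauder basis there is a separable Banach space $Y$ such that $\mathcal Cal(Y)$ is isometrically isomorphic, as a unital Banach algebra, to $A=\mathbb RI\oplus\mathcal K_{\rm diag}(X)$ with the operator norm.*

### Previous results

Argyros and Haydon [1] constructed spaces on which every operator is scalar plus compact. Using Zisimopoulou's Bourgain–Delbaen sums [10], Motakis, Puglisi and Zisimopoulou [9] realized $C(K)$ as a Calkin algebra for every countable compact metric space $K$. Motakis, Puglisi and Tolias [8] proved the theorem above with a $(1+\varepsilon)$-isomorphism in place of an isometry.

Later realizations include all separable $C(K)$ spaces [5], reflexive algebras [6], the unitization of $\mathcal K(c_0)$ [7], and bounded inverse limits of finite-dimensional algebras [4]. These also rest on adaptations of the Argyros–Haydon analysis, and they do not cover all the algebras $A$. For example, the algebras in [4] are dual spaces, while $A$ need not be. To my knowledge, [8] contains the only previous proof for general $X$.

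### What is new

The main contribution is the proof; the isometry is a by-product.

The proof in [8] quotes from [1] a sequence of scalar-plus-compact spaces with only compact operators between them. It then builds a new Argyros–Haydon-type sum of these spaces. Analysing that sum requires a coding function, rapidly increasing sequences, a basic inequality, exact pairs and dependent sequences [8, Sections 3–7].

We quote the same sequence of spaces and use none of those tools. We use no result of [8] or [10]. Some input of the strength of [1] is unavoidable: in the theorem, a minimal idempotent of $A$ lifts to a projection on $Y$ whose range has the scalar-plus-compact property.

Our space is an extension
$$0\longrightarrow Z\longrightarrow Y\overset{q}{\longrightarrow}E\longrightarrow0 .$$
Here $Z$ is an Argyros–Haydon space. The space $E$ consists of triangular matrices whose rows lie in other Argyros–Haydon spaces and whose columns lie in $X$. Disjoint diagonal blocks of $E$ add as in $\ell_2$. The analysis of an operator $T$ on $Y$ has two steps.

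1. By Schur's theorem, every operator $Z\to E$ is compact. It follows that, after subtracting a scalar and a compact operator, $T$ factors through $q$.
2. The extension is twisted so that every operator $\ell_2\to Y$ is compact. Hence every operator $E\to Y$ is a norm limit of operators living on finitely many rows. On each row it is scalar plus compact.

Several ingredients are borrowed. Placing $X$ in the columns of a triangular matrix comes from [8, Section 2]. Lemma 3 is the usual Bourgain–Delbaen induction [2], in a vector-valued form close to [10]. Twisting along trees of unbounded height is suggested by the singular extensions with kernel $C(\omega^\omega)$ in [3]. A final renorming to obtain an isometry also occurs in [5].

## 2. The Argyros–Haydon spaces

Fix Argyros–Haydon spaces $X_0,X_1,X_2,\dots$ built from pairwise disjoint subsequences of the parameters, as in [1, Section 10.2]. We quote two results.

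**(AH1)** Every operator on $X_k$ is scalar plus compact. Every operator $X_k\to X_l$ with $k\neq l$ is compact [1, Theorems 7.4 and 10.4].

**(AH2)** Each $X_k$ is a subspace of some $\ell_\infty(\Gamma)$ with $\Gamma$ countable. It has a shrinking basis, and the natural pairing identifies its dual isomorphically with $\ell_1(\Gamma)$ [1, Theorem 3.5 and Proposition 5.12].

We also use three features of the definition [1, Theorem 3.5 and Section 4]. Let $Z\subset\ell_\infty(\Gamma)$ be any of these spaces, and let $e_\gamma^*$ be evaluation at $\gamma$. Every $\gamma\in\Gamma$ has a positive integer *rank*, and the set $\Gamma_n$ of elements of rank at most $n$ is finite. We adjoin a root $o$ of rank $0$, at which all functions are understood to vanish.

**(S1)** $Z$ has a finite-dimensional decomposition with partial sum projections $P_0=0,P_1,P_2,\dots$. We have $P_nz=z$ on $\Gamma_n$, and restriction maps $P_nZ$ bijectively onto $\ell_\infty(\Gamma_n)$.

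**(S2)** Each $\gamma\in\Gamma$ of rank $m$ has *data* $(\xi,b)$. Here $\xi\in\Gamma\cup\{o\}$ has rank $p<m$, the vector $b\in\ell_1(\Gamma_{m-1})$ has norm at most $1/4$, and
$$z(\gamma)=z(\xi)+\langle b,z-P_pz\rangle\qquad(z\in P_{m-1}Z).$$

**(S3)** There are pairs $(\theta,N)$, with $0<\theta\le 1/4$ and $\theta\sqrt N$ arbitrarily large, for which there exist sets $\Lambda_0=\{o\}$ and $\Lambda_1,\dots,\Lambda_N\subset\Gamma$ with the following property. Let $r<N$, let $\xi\in\Lambda_r$ have rank $p$, and let $b=0$ or $b=\pm\theta e_\eta^*$ with $\eta\in\Gamma\setminus\Gamma_p$. Then for every sufficiently large $m$, some $\gamma\in\Lambda_{r+1}$ has rank $m$ and data $(\xi,b)$.

Here is the dictionary with [1]. The elements $(n+1,\xi,m_j^{-1},b^*)$ and $(n+1,m_j^{-1},b^*)$ have data $(\xi,b^*/m_j)$ and $(o,b^*/m_j)$. The element of rank one has data $(o,0)$. Property (S2) says that $d_\gamma^*$ vanishes on $P_{m-1}Z$. In (S3), take $\theta=1/m_{2j}$ and $N=n_{2j}$, and let $\Lambda_r$ consist of the elements of weight $\theta$ and age $r$. The growth conditions in [1] give $n_j/m_j^2\to\infty$.

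We apply (S3) through the following observation.

**Lemma 1.** *Let $U:\ell_2\to F$ be an operator, let $\delta>0$, and let $D_0,\dots,D_N$ be nonempty subsets of $B_{F^*}$. Suppose that for every $r<N$ and $g\in D_r$ there is $f\in F^*$ such that $\|U^*f\|>\delta$ and both $g+f$ and $g-f$ lie in the weak$^*$ closure of $D_{r+1}$. Then $\|U\|\ge\delta\sqrt N$.*

*Proof.* By the parallelogram law, one of $g\pm f$ belongs to
$$\{h\in F^*:\|U^*h\|^2>\|U^*g\|^2+\delta^2\}.$$
This set is weak$^*$ open, so it meets $D_{r+1}$. After $N$ steps we obtain $h\in D_N$ with $\|U^*h\|^2>N\delta^2$. ∎

**Lemma 2.** *Every operator $U:\ell_2\to X_k$ is compact.*

*Proof.* Otherwise there is $\delta>0$ with $\|(I-P_p)U\|>\delta$ for all $p$. Take sets $\Lambda_r$ as in (S3), and put $D_r=\{e^*_\gamma:\gamma\in\Lambda_r\}$.

Let $r<N$ and let $\xi\in\Lambda_r$ have rank $p$. Vectors in the range of $I-P_p$ vanish on $\Gamma_p$, so there is $\eta\in\Gamma\setminus\Gamma_p$ with $\|e_\eta^*(I-P_p)U\|>\delta$. By (S2) and (S3), both functionals $e_\xi^*\pm\theta e_\eta^*(I-P_p)$ are limits of sequences in $D_{r+1}$, pointwise on $\bigcup_nP_nX_k$ and hence weak$^*$.

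Lemma 1 gives $\|U\|\ge\delta\theta\sqrt N$. This is impossible, since $\theta\sqrt N$ can be arbitrarily large. ∎

From now on $Z=X_0$, and $\Gamma$, $P_n$ and $\Lambda_r$ refer to this space.

## 3. The quotient $E$

We may normalize $(e_k)$, since this does not change $A$. Let $\kappa$ be the supremum of the norms of the projections of this basis onto intervals. For $k\geq1$, fix a normalized shrinking basis of $X_k$, indexed as $(t_{ki})_{i\ge k}$.

Let $E_{00}$ be the space of finitely supported upper triangular matrices $x=(x_{ki})_{1\le k\le i}$. The rows and columns of $x$ are
$$\rho_kx=\sum_i x_{ki}t_{ki}\in X_k,\qquad \chi_ix=\sum_kx_{ki}e_k\in X .$$
For an interval $J\subset\mathbb N$, let $x_J$ be obtained by setting the entries outside $J\times J$ equal to zero. Define
$$\nu(x)=\max\Big\{\sup_k\|\rho_kx\|,\ \sup_i\|\chi_ix\|\Big\},\qquad
\|x\|=\sup\Big(\sum_r\nu(x_{J_r})^2\Big)^{1/2},$$
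where the last supremum is over finite families of disjoint intervals. Let $E$ be the completion in this James-type norm. It has the following properties.

**(E1)** Each map $x\mapsto x_J$ is contractive, because $(x_J)_{J'}=x_{J\cap J'}$. For $n\ge0$ put
$$V_nx=x_{[1,n]},\qquad W_nx=x_{(n,\infty)},\qquad Q_n=I-W_n .$$
Thus $V_n$ keeps the first $n$ columns and has finite rank, while $Q_n$ keeps the first $n$ rows. These projections commute, and $V_n\to I$ strongly.

**(E2)** For disjoint intervals $J_1,\dots,J_s$,
$$\Big\|\sum_rx_{J_r}\Big\|^2\le\sum_r\|x_{J_r}\|^2\le\|x\|^2 .$$
For the first inequality, note that the blocks $x_{J_r}$ occupy different rows and different columns. Hence $\nu((\sum_rx_{J_r})_J)^2\le\sum_r\nu((x_{J_r})_J)^2$ for every interval $J$, and we sum over a disjoint family of intervals $J$. The second inequality follows by combining disjoint families of subintervals of the $J_r$.

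**(E3)** The maps $\rho_k$ and $\chi_i$ are contractive. If $x$ is supported in a single row or a single column, at most one interval of a disjoint family contributes to its norm. Consequently the map $\iota_k:X_k\to E$ that places a vector in row $k$ is bounded, and $Q_n=\sum_{k=1}^n\iota_k\rho_k$. Likewise, $\|x\|\le\kappa\|\chi_ix\|$ if $x$ is supported in column $i$.

**(E4)** For $a\in A$ write $ae_k=a_ke_k$, and put $ax=(a_kx_{ki})$. Then $\|ax\|\le\|a\|\|x\|$. Indeed, $\rho_k(ax)=a_k\rho_kx$, $\chi_i(ax)=a(\chi_ix)$ and $(ax)_J=a(x_J)$.

## 4. The extension $Y$

Since $E$ is separable, there is a sequence $(\psi_m)$ in $B_{E^*}$ such that every point of $B_{E^*}$ is the weak$^*$ limit of a subsequence. Define a linear map $G:E_{00}\to\mathbb R^\Gamma$ by recursion on the rank. With $\gamma,m,\xi,p,b$ as in (S2), set
$$(Gx)(\gamma)=(Gx)(\xi)+\langle b,GW_px\rangle+\psi_m(V_mW_px).$$
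By induction, the restriction of $Gx$ to $\Gamma_n$ depends only on $V_nx$.

On the vector space $Y_{00}=\big(\bigcup_nP_nZ\big)\oplus E_{00}$ define
$$u(z,x)=z+Gx,\qquad q(z,x)=x,\qquad R_n(z,x)=(P_nz,Q_nx).$$
Then $R_nR_l=R_{\min(n,l)}$, and $uR_ny=uy$ on $\Gamma_n$. Adding (S2) to the definition of $G$ gives
$$(uy)(\gamma)=(uy)(\xi)+\langle b,u(y-R_py)\rangle+\psi_m(V_mW_pqy)\qquad\text{if }y=R_{m-1}y. \tag{1}$$

**Lemma 3.** *Let $y\in Y_{00}$, $n\ge1$ and $M=\max_{\Gamma_n}|uy|$. Then $\|uR_ny\|_\infty\le2M+4\|qy\|$.*

*Proof.* Put $C=2M+4\|qy\|$. We show, by induction on the rank $m$ of $\gamma$, that $|(uR_ly)(\gamma)|\le C$ for all $0\le l\le n$. This is trivial at the root. If $m\le l$, the value is $(uy)(\gamma)$, which has modulus at most $M$.

If $m>l$, apply (1) to $R_ly$. When $p\ge l$, the last two terms vanish and the induction hypothesis applies to $\xi$. When $p<l$, we get
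$$|(uR_ly)(\gamma)|\le|(uy)(\xi)|+|\langle b,uR_ly-uR_py\rangle|+\|Q_lqy\|
\le M+\tfrac14\cdot2C+2\|qy\|=C.\qquad∎$$

Every $y\in Y_{00}$ equals $R_ny$ for large $n$, so $uy$ is bounded. Let $Y$ be the completion of $Y_{00}$ under
$$\|y\|=\max\{\|uy\|_\infty,\|qy\|\}.$$
The space $Y$ is separable and contains $Z$ isometrically, through $z\mapsto(z,0)$. The maps $u:Y\to\ell_\infty(\Gamma)$ and $q:Y\to E$ are contractive, and $\|R_n\|\le6$ by Lemma 3.

For $x\in Q_nE_{00}$ put $s_nx=(z,x)$, where $z$ is the unique element of $P_nZ$ equal to $-Gx$ on $\Gamma_n$. Lemma 3 applies to $s_nx=R_ns_nx$ with $M=0$. Thus $s_n$ extends to an operator
$$s_n:Q_nE\to Y,\qquad qs_nx=x,\qquad\|s_n\|\le4 .$$
If $V_nx=0$, then $z=0$. Hence
$$\|(0,x)\|\le4\|x\|\qquad\text{if }x\in Q_nE_{00}\text{ and }V_nx=0. \tag{2}$$

For $y\in Y_{00}$ and large $n$ we have $y-s_nqy\in Z$. Therefore
$$\|qy\|\le\operatorname{dist}(y,Z)\le4\|qy\|,$$
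and by continuity this holds on all of $Y$. Since $q$ has dense range, **$\ker q=Z$ and $q$ induces an isomorphism of $Y/Z$ onto $E$.**

Let $j_0:Z\to Y$ be the inclusion. For $k\ge1$ and finitely supported $t\in X_k$, put $j_kt=(0,\iota_kt)$. This differs from $s_k\iota_kt$ by a linear function of $V_k\iota_kt$. As $V_k$ has finite rank, $j_k$ extends to an operator $X_k\to Y$, and $qj_k=\iota_k$.

## 5. The operators on $Y$

**Lemma 4.** *Let $F$ be $\ell_2$ or one of the spaces $X_k$, $k\ge0$. For every operator $U:F\to Y$ we have $\|W_nqU\|\to0$.*

*Proof.* These norms are nonincreasing in $n$. Suppose they all exceed some $\delta>0$.

*The case $F=X_k$.* Since $V_n\to I$ strongly, we can choose $0=n_0<n_1<\cdots$ with $\|V_{n_r}W_{n_{r-1}}qU\|>\delta$. Put $J_r=(n_{r-1},n_r]$. There are then $f_r\in B_{E^*}$ with $f_r(x)=f_r(x_{J_r})$ for all $x$, and $\|(qU)^*f_r\|>\delta$.

By (E2), $x\mapsto(f_r(x))_r$ is an operator $E\to\ell_2$. Its adjoint sends the unit vectors to the $f_r$, so $(f_r)$ is weakly null. Thus $((qU)^*f_r)$ is weakly null in $X_k^*\cong\ell_1$. By Schur's theorem it is norm null, a contradiction.

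*The case $F=\ell_2$.* Put $g_\gamma=e_\gamma^*u\in B_{Y^*}$. Take sets $\Lambda_r$ as in (S3), and let $D_r=\{g_\gamma:\gamma\in\Lambda_r\}$.

Let $r<N$ and let $\xi\in\Lambda_r$ have rank $p$. Choose $\psi\in B_{E^*}$ such that $f=\psi W_pq$ satisfies $\|U^*f\|>\delta$. For every large $m$ there is $\gamma_m\in\Lambda_{r+1}$ of rank $m$ with data $(\xi,0)$. For fixed $y\in Y_{00}$ and large $m$, equation (1) reads
$$g_{\gamma_m}(y)=g_\xi(y)+\psi_m(W_pqy).$$
Passing to subsequences along which $\psi_m\to\pm\psi$ weak$^*$, we see that both $g_\xi\pm f$ lie in the weak$^*$ closure of $D_{r+1}$. Lemma 1 gives $\|U\|\ge\delta\sqrt N$ for arbitrarily large $N$, a contradiction. ∎

**Lemma 5.** *Every operator $\ell_2\to Y$ is compact. For $k\ge0$, every operator $X_k\to Y$ is a scalar multiple of $j_k$ plus a compact operator.*

*Proof.* Let $U:F\to Y$ be such an operator, and consider the operators $\rho_lqU:F\to X_l$ for $l\ge1$. By (AH1) and Lemma 2 they are compact, except possibly when $F=X_k$ and $l=k$. In that case $\rho_kqU=\lambda I+\text{compact}$, and we replace $U$ by $U-\lambda j_k$. By (E3), we may thus assume that every $Q_nqU$ is compact.

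By Lemma 4, choose $0=n_0<n_1<\cdots$ with $\sum_r\|W_{n_r}qU\|<\infty$. Since $Q_{n_r}-Q_{n_{r-1}}=W_{n_{r-1}}-W_{n_r}$ and $\|s_n\|\le4$, the series
$$K=\sum_{r\ge1}s_{n_r}(Q_{n_r}-Q_{n_{r-1}})qU$$
converges in norm. Its sum is compact and satisfies $qK=qU$. So $U-K$ maps $F$ into $\ker q=X_0$. By (AH1) and Lemma 2, $U-K$ is scalar plus compact if $F=X_0$, and compact otherwise. ∎

**Proposition 6.** *The linear span of $I$, the operators $j_k\rho_kq$ for $k\ge1$, and $\mathcal K(Y)$ is dense in $\mathcal L(Y)$.*

*Proof.* Let $T\in\mathcal L(Y)$. By Lemma 5, $Tj_0=\lambda j_0+K$ with $K:Z\to Y$ compact. By (AH2), $Z^{**}$ is naturally identified with $\ell_\infty(\Gamma)$. The operator $K^{**}$ is compact and takes values in $Y$, so $K^{**}u$ is a compact operator on $Y$ extending $K$. Thus $T-\lambda I-K^{**}u$ vanishes on $Z$, and
$$T=\lambda I+K^{**}u+Uq$$
for some operator $U:E\to Y$.

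We claim that $\|UW_n\|\to0$. Otherwise these nonincreasing norms all exceed some $\delta>0$. We can then choose successive finite intervals $J_r$ and matrices $x_r$ supported in $J_r\times J_r$, with $\|x_r\|\le1$ and $\|Ux_r\|>\delta$. By (E2), there is an operator $\ell_2\to E$ sending the unit vectors to the $x_r$. Its composition with $U$ is not compact, contrary to Lemma 5.

It follows that, in operator norm,
$$Uq=\lim_nUQ_nq=\lim_n\sum_{k=1}^n(U\iota_k)\rho_kq .$$
By Lemma 5, each $U\iota_k$ is a scalar multiple of $j_k$ plus a compact operator. ∎

## 6. Proof of the theorem

For $n\ge0$, let $A_n$ be the algebra of those $a\in A$ whose diagonal entries $a_k$ have a constant value $a_\infty$ for $k>n$. The union $A_{00}=\bigcup_nA_n$ is dense in $A$. Indeed, a compact operator on $X$ is the norm limit of its compositions on the left with the basis projections.

For $a\in A_n$ define
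$$\pi(a)=a_\infty I+\sum_{k=1}^n(a_k-a_\infty)j_k\rho_kq\in\mathcal L(Y).$$
On $Y_{00}$ this is simply $\pi(a)(z,x)=(a_\infty z,ax)$. Hence $\pi:A_{00}\to\mathcal L(Y)$ is a unital homomorphism. By Proposition 6, the classes $[\pi(a)]$ are dense in $\mathcal Cal(Y)$. It remains to find an equivalent norm on $Y$ for which $[\pi(a)]$ has norm exactly $\|a\|$.

**The norm.** Put $S_n(z,x)=(P_nz,V_nx)$. These finite-rank projections commute with every $\pi(a)$, and $(I-S_n)(I-S_m)=I-S_{\max(n,m)}$. For $a\in A_n$ and $y=(z,x)\in Y_{00}$,
$$(I-S_n)\pi(a)y=a_\infty(I-R_n)y+\big(0,(Q_n-V_n)ax\big).$$
We have $|a_\infty|\le\|a\|$, $\|I-R_n\|\le7$ and $\|Q_n-V_n\|\le3$. So (2) and (E4) give
$$\|(I-S_n)\pi(a)\|\le(7+4\cdot3)\|a\|=19\|a\|\qquad(a\in A_n). \tag{3}$$
In particular, taking $a=I$ shows that each $S_n$ is bounded. Define
$$\|y\|'=\max\Big\{\sup_i\|\chi_iqy\|,\ \ \frac1{76\kappa}\,\sup_{n\ge0}\ \sup_{a\in A_n,\ \|a\|\le1}\|(I-S_n)\pi(a)y\|\Big\}.$$
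By (3), and because $S_0=0$, we have $\|y\|/(76\kappa)\le\|y\|'\le\|y\|$. We use a prime also for the associated operator and Calkin norms.

**Upper bound.** Let $a\in A_m$ with $\|a\|\le1$, and put $B=(I-S_m)\pi(a)$. Each column $\chi_iqBy$ is either $0$ or $a(\chi_iqy)$. Moreover, for $a'$ in the unit ball of $A_n$,
$$(I-S_n)\pi(a')B=(I-S_{\max(n,m)})\pi(a'a),$$
and $a'a$ lies in the unit ball of $A_{\max(n,m)}$. Hence $\|By\|'\le\|y\|'$. Since $B-\pi(a)$ has finite rank, $\|[\pi(a)]\|'\le1$. By homogeneity, $\|[\pi(a)]\|'\le\|a\|$ for all $a\in A_{00}$.

**Lower bound.** For $v=\sum_{k=1}^nv_ke_k\in X$ and $i>n$, let
$$y_i(v)=\sum_{k=1}^nv_k\,j_kt_{ki}.$$
This is the vector $(0,x)$, where $x$ has $v$ as its $i$th column and zeros elsewhere. By (2) and (E3), $\|y_i(v)\|\le4\kappa\|v\|$. By (3), the second term in the definition of $\|y_i(v)\|'$ is therefore at most $\|v\|$. The first term equals $\|v\|$, so
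$$\|y_i(v)\|'=\|v\|.$$

The bases $(t_{ki})_i$ are shrinking, so $y_i(v)\to0$ weakly as $i\to\infty$. Also $\pi(a)y_i(v)=y_i(av)$. For every compact operator $K$ on $Y$ we obtain
$$\|\pi(a)-K\|'\,\|v\|\ \ge\ \lim_i\|y_i(av)-Ky_i(v)\|'=\|av\| .$$
Such vectors $v$ are dense in $X$, so $\|[\pi(a)]\|'\ge\|a\|$.

Thus $a\mapsto[\pi(a)]$ is an isometric unital homomorphism from a dense subalgebra of $A$ onto a dense subalgebra of $\mathcal Cal(Y,\|\cdot\|')$. It extends to an isometric isomorphism of $A$ onto $\mathcal Cal(Y,\|\cdot\|')$. ∎

## References

1. S. A. Argyros and R. G. Haydon, *A hereditarily indecomposable $\mathscr L_\infty$-space that solves the scalar-plus-compact problem*, Acta Math. 206 (2011), 1–54.
2. J. Bourgain and F. Delbaen, *A class of special $\mathscr L_\infty$ spaces*, Acta Math. 145 (1980), 155–176.
3. F. Cabello Sánchez, J. M. F. Castillo, N. J. Kalton and D. T. Yost, *Twisted sums with $C(K)$ spaces*, Trans. Amer. Math. Soc. 355 (2003), 4523–4541.
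4. R. Liu and J. Shen, *Inverse-limit detection envelopes as Calkin algebras*, arXiv:2609.32330.
5. P. Motakis, *Separable spaces of continuous functions as Calkin algebras*, J. Amer. Math. Soc. 37 (2024); arXiv:2110.10868.
6. P. Motakis and A. Pelczar-Barwacz, *Reflexive Calkin algebras*, J. Eur. Math. Soc. (2025).
7. P. Motakis and D. Puglisi, *The compact operators on $c_0$ as a Calkin algebra*, arXiv:2403.04137.
8. P. Motakis, D. Puglisi and A. Tolias, *Algebras of diagonal operators of the form scalar-plus-compact are Calkin algebras*, Michigan Math. J. 69 (2020); arXiv:1711.01340.
9. P. Motakis, D. Puglisi and D. Zisimopoulou, *A hierarchy of Banach spaces with $C(K)$ Calkin algebras*, Indiana Univ. Math. J. 65 (2016); arXiv:1407.8073.
10. D. Zisimopoulou, *Bourgain–Delbaen $\mathcal L^\infty$-sums of Banach spaces*, arXiv:1402.6564.
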